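# Closed magnetic geodesics near minima of the field strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assenza, Benedetti and Macarini proved that, in every dimension, a charged particle has closed orbits of every low speed $m$ near a strict local maximum of the strength $b$ of the magnetic field. These orbits have length at most $(2\pi/b+o(1))m$. We study strict local minima with $b>0$. From dimension four on, the corresponding statement fails for an open set of fields. Nevertheless, every neighborhood of the minimum contains closed orbits of every low speed, of length $O(m)$. We prove this for all fields in dimension at most five and for generic fields in all dimensions. Where the short orbits are missing, they are replaced by orbits in a high resonance between different gyration frequencies.

*AMS Subject Class:* 37J46, 58E05, 70H12.

*Keywords:* Closed magnetic geodesics, localization, resonance, eigenvalue crossing, linking.

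## 1. Introduction

Let $(Q,g)$ be a Riemannian manifold of dimension $n$, not necessarily compact or complete. Let $\beta$ be a smooth closed 2-form on $Q$ and write $\beta(u,v)=\langle Bu,v\rangle$. The solutions of $D_t\dot\gamma=B\dot\gamma$ are the *magnetic geodesics*. Each has constant speed $m$. The *strength* of the field is the operator norm $b=|B|$.

The search for closed magnetic geodesics of prescribed low speed goes back to Novikov [10] and Arnold [1]. On closed manifolds with $\beta\not\equiv0$, Schlenk [11] found them for almost every low speed. Every low speed was reached by Ginzburg and Gürel [5] and Usher [12] for symplectic $\beta$, and by Assenza [2] for nowhere vanishing $\beta$.

Recently Assenza, Benedetti and Macarini [3] removed these assumptions by localizing the orbits. Their Theorem A states that if $b$ has a strict local maximum $b_K>0$ on a compact set $K$, then every neighborhood of $K$ contains closed magnetic geodesics of every low speed $m$, of length at most $(2\pi/b_K+o(1))m$.

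On surfaces, Asselle and Benedetti had shown that strict local minima localize closed orbits as well; see the account of the localization problem in [3, Section 4]. In higher dimensions the method of [3] does not reach minima, since it selects loops of least action and these lie where the field is strongest. Minima matter on non-compact manifolds, where a field whose strength grows at infinity may have no local maximum.

In this paper we treat minima. The new difficulty is that $b$ is the largest of several eigenvalues, so a minimum can lie, stably, at a point where two eigenvalues cross.

### 1.1. Main results

Put $P=(-B^2)^{1/2}$. On the image of $B$, the operator $J=BP^{-1}$ is an orthogonal complex structure commuting with $P$. The *multiplicity* of a positive eigenvalue of $P$ is the complex dimension of its eigenspace. We write $\pm ib_1,\dots,\pm ib_\nu$ for the eigenvalues of $B$, apart from an additional zero when $n$ is odd, so that
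$$b=b_1\ge b_2\ge\dots\ge b_\nu\ge0,\qquad \nu=\lfloor n/2\rfloor .$$
Let $\mathcal Z$ be the space of closed 2-forms on $Q$ with the $C^\infty_{\rm loc}$ topology. In Section 4 we define, for each metric $g$, a residual subset $\mathcal G\subset\mathcal Z$.

**Theorem 1.1.** *Let $b$ have a strict local minimum at a point $p$, with $b(p)>0$. Assume one of the following:*

1. *$n\le5$;*
2. *the multiplicity of $b$ is constant near $p$;*
3. *$\beta\in\mathcal G$.*

*Then for every neighborhood $V$ of $p$ there are $C,m_0>0$ such that, for every $m\in(0,m_0)$, the set $V$ contains a contractible closed magnetic geodesic of speed $m$ and length at most $Cm$.*

The next theorem describes the constant $C$.

**Theorem 1.2.** *In (a) and (b), let $p$ be a strict local minimum of $b$ with $b(p)>0$.*

*(a) Suppose that $b$ has constant multiplicity $k$ near $p$. For every neighborhood $V$ of $p$, every $\varepsilon>0$ and all small $m$, the set $V$ contains at least $k$ closed magnetic geodesics of speed $m$ and length at most $(1+\varepsilon)2\pi m/b(p)$.*

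*(b) Suppose that $\beta\in\mathcal G$ and that $b(p)$ is a multiple eigenvalue. For every $C$ there is a neighborhood of $p$ which, for all small $m$, contains no closed magnetic geodesic of speed $m$ and length at most $Cm$.*

*(c) Let $n\ge4$. There is a non-empty open subset of $\mathcal Z$ with the following property. Each of its elements has a strict local minimum $p$ at which $b(p)>0$ is double. For some neighborhood $V$ of $p$, some $\varepsilon>0$ and all small $m$, no closed magnetic geodesic of speed $m$ in $V$ has length at most $(1+\varepsilon)2\pi m/b(p)$.*

Thus, for a generic field, the conclusion of [3, Theorem A] holds at a strict local minimum with $b>0$ exactly when $b$ is a simple eigenvalue there. At the other minima localization still holds, but $C$ must tend to infinity as $V$ shrinks. We do not know whether Theorem 1.1 holds for every field when $n\ge6$, and we do not treat zeros of $\beta$.

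**Example 1.3.** On Euclidean $\mathbb R^4$ write $dx_{ij}=dx_i\wedge dx_j$ and put
$$\omega_1=dx_{12}-dx_{34},\qquad \omega_2=dx_{13}-dx_{42},\qquad \omega_3=dx_{14}-dx_{23}.$$
The form $\beta_1=x_2\omega_1+x_3\omega_2-2x_4\omega_3$ is closed. The field $\beta=(1+x_1^2)\,dx_{12}+dx_{34}+\beta_1$ has strength
$$b=1+\tfrac12x_1^2+\sqrt{(x_2+\tfrac12x_1^2)^2+x_3^2+4x_4^2}.$$
This function is proper and has a strict global minimum at the origin. The conclusions of Theorem 1.1 and of Theorem 1.2(b) both hold there.

In Section 2 we reduce the action of short loops to a function on a sphere bundle. This follows the method of Moser [8] and Weinstein [13]. For related reductions in magnetic problems see Kerman [7] and Ginzburg and Kerman [6]. Theorem 1.2(a) is a routine consequence.

The main new step is to replace $b=\max_jb_j$ by $\max_jb_j/l_j$, for large, distinct and nearly equal integers $l_j$. This function still has a local minimum near $p$. There the particle can gyrate in several planes at once, in resonance, so that the drifts cancel (Section 3). For generic fields the resulting loop is non-degenerate (Section 4). In dimensions four and five a linking argument replaces non-degeneracy (Section 5). Section 6 contains the examples.

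## 2. The action of short loops

We work in a small ball in $Q$, on which $\beta=d\alpha$. For $\gamma:\mathbb R/\mathbb Z\to Q$ and $\tau>0$ put
$$S_m(\gamma,\tau)=\int_0^1\Big(\frac{|\gamma'|^2}{2\tau}+\frac{\tau m^2}{2}\Big)ds-\int_\gamma\alpha .$$
The critical points of $S_m$ are the closed magnetic geodesics of speed $m$ and length $m\tau$.

Let $H_q$ be the space of $H^1$ loops in $T_qQ$ with mean zero. Every sufficiently small loop can be written uniquely as $\gamma=\exp_q(mu)$ with $u\in H_q$, where $q$ is its center of mass. For bounded $u$ and small $m>0$, the map $(q,u)\mapsto\gamma$ is a local diffeomorphism. The function $S_m(\exp_q(mu),\tau)$ vanishes to second order at $m=0$. Hence
$$A_m(q,u,\tau)=m^{-2}S_m(\exp_q(mu),\tau)$$
extends smoothly to $m=0$, with
$$A_0(q,u,\tau)=\int_0^1\Big(\frac{|u'|^2}{2\tau}+\frac\tau2-\frac12\beta_q(u,u')\Big)ds .$$

We call a critical point of $A_0$ a *balanced loop at $q$*. Variation of $u$ and $\tau$ gives $u''=\tau Bu'$ and $|u'|=\tau$. With $\lambda=2\pi/\tau$, this means that
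$$u'(s)=\tau\sum_{h\ge1}e^{2\pi hsJ}\zeta_h,\qquad P\zeta_h=h\lambda\,\zeta_h,\qquad \sum_h|\zeta_h|^2=1. \tag{1}$$
Variation of $q$, with $u$ moved by parallel transport, says that the total drift vanishes:
$$\sum_h\frac1h\,(\nabla\beta)(\zeta_h,J\zeta_h)=0\quad\text{in }T_q^*Q . \tag{2}$$

We also record a formula for the drift. Let $v$ be a unit section of a smooth sum of positive eigenspaces of $P$, and suppose that $v(q)$ is an eigenvector. Then
$$d\langle Pv,v\rangle=(\nabla\beta)(v,Jv)\quad\text{at }q . \tag{3}$$
Indeed, $\langle Pv,v\rangle=\beta(v,Jv)$. At $q$ the terms $\beta(\nabla v,Jv)$ and $\beta(v,\nabla(Jv))$ are multiples of $\langle\nabla v,v\rangle=0$ and $\langle\nabla(Jv),Jv\rangle=0$.

**Lemma 2.1.** *Let $\gamma_j$ be closed magnetic geodesics of speeds $m_j\to0$ and lengths $m_j\tau_j$ which converge to a point $q$, with $\tau_j$ bounded. Then a subsequence of $\tau_j$ converges to some $\tau\ge2\pi/b(q)$, and there is a balanced loop $(q,u,\tau)$.*

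*Proof.* Write $\gamma_j=\exp_{q_j}(m_ju_j)$. In normal coordinates at $q_j$ the equation of motion reads $u_j''=\tau_j(B_{q_j}+O(m_j))u_j'$. Wirtinger's inequality gives $\tau_j(b(q)+o(1))\ge2\pi$. The $u_j$ are bounded in $C^2$, so a subsequence converges in $H^1$. Now pass to the limit in $dA_{m_j}(q_j,u_j,\tau_j)=0$. ∎

For the reduction, let $U$ be a relatively compact open set and let $I\subset(0,\infty)$ be a compact interval. Assume that, over $\overline U$, no eigenvalue of $P$ is an endpoint of an interval $hI$ with $h\ge1$. The eigenspaces with eigenvalues in $hI$ then add up to a smooth Hermitian bundle $E_h$. Let $\mathcal S$ be the unit sphere bundle of $\bigoplus_hE_h$. The circle acts on it, with weight $h$ on $E_h$.

**Lemma 2.2.** *For small $m$ there are smooth invariant functions $\Psi_m$ on $\mathcal S$ such that*
$$\Psi_m=\Psi_0+O(m)\ \text{ in every }C^r,\qquad \Psi_0(q,\zeta)=\sum_h\frac1h\langle P\zeta_h,\zeta_h\rangle .$$
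*Each critical point $(q,\zeta)$ of $\Psi_m$ gives a closed magnetic geodesic of speed $m$ within distance $O(m)$ of $q$. Its length is $m\,(2\pi/\Psi_0(q,\zeta)+O(m))$.*

*Proof.* Let $H_q^0\subset H_q$ consist of the loops with $u'=\sum_he^{2\pi hsJ}z_h$ and $z_h\in E_h$. Let $H_q^1$ be its orthogonal complement.

The quadratic part of $A_0$ is diagonal with respect to Fourier modes and eigenspaces. On the mode $u'=e^{2\pi hsJ}z$, with $Pz=b_jz$ and $h\in\mathbb Z\setminus\{0\}$, it equals
$$\frac1{4\pi}\Big(\lambda-\frac{b_j}h\Big)|z|^2 .$$
On loops in $\ker B$ it is positive definite. So for $\lambda\in I$ it is uniformly non-degenerate on $H^1_q$. By the implicit function theorem, the $H_q^1$-component of the critical point equation has a unique small solution. This solution is smooth in all variables and vanishes for $m=0$.

On $H_q^0$ write $z=r\zeta$ with $|\zeta|=1$. Then
$$A_0=\frac{r^2}{2\tau}+\frac\tau2-\frac{r^2\Psi_0(q,\zeta)}{4\pi}.$$
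As a function of $r,\tau>0$ this has exactly one critical point, $r=\tau=2\pi/\Psi_0$. It is non-degenerate, its value is $\pi/\Psi_0$, and there $\lambda=\Psi_0$ lies in the interior of $I$. We eliminate $r$ and $\tau$ by the implicit function theorem and call the resulting function $\pi/\Psi_m$. All steps commute with time shifts. ∎

The proof also shows the following for fixed $q$. The critical points of $\Psi_m(q,\cdot)$ correspond equivariantly to the critical points of $A_m(q,\cdot,\cdot)$ near the model loops, and the critical value of $A_m$ is $\pi/\Psi_m$.

## 3. Resonant loops near a minimum

The following proposition holds for every closed form, in every dimension.

**Proposition 3.1.** *Let $p$ be a strict local minimum of $b$ with $b(p)>0$. Then every neighborhood of $p$ contains a point at which there is a balanced loop.*

*Proof.* Let $V$ be a small closed ball about $p$ with $b>b(p)$ on $V\setminus\{p\}$. Put $l_j=N+\nu-j$ and
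$$F=\max_j\frac{b_j}{l_j},\qquad\text{so that}\qquad \frac b{N+\nu-1}\le F\le\frac bN .$$
For large $N$ we have $\min_{\partial V}F>F(p)$. Hence $F$ attains its minimum $\lambda>0$ over $V$ at an interior point $q$. Call $j$ *active* if $b_j(q)=l_j\lambda$. Near $q$, the function $F$ is the maximum of $b_j/l_j$ over the active indices.

Let $j$ be active. If $j<\nu$, then
$$b_{j+1}(q)\le l_{j+1}\lambda<b_j(q),$$
because the $l_j$ decrease strictly. So in all cases the eigenspaces of $b_1,\dots,b_j$ add up to a smooth bundle near $q$, and $b_j$ is the *smallest* eigenvalue of $P$ on this bundle. Choose a unit section $v_j$ of it with $Pv_j=b_jv_j$ at $q$. The function $f_j=\langle Pv_j,v_j\rangle/l_j$ is smooth, and $f_j\ge b_j/l_j$ with equality at $q$.

It follows that the maximum of the active $f_j$ has a local minimum at $q$. Hence no direction decreases all of them to first order. By the separation theorem there are $\mu_j\ge0$ with $\sum\mu_j=1$ and $\sum\mu_j\,df_j(q)=0$. Put $\zeta_{l_j}=\sqrt{\mu_j}\,v_j(q)$ for active $j$, and $\zeta_h=0$ for all other $h$. Then (1) holds, and (2) follows from (3). ∎

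## 4. Generic fields

Let $\mathcal G\subset\mathcal Z$ be the set of forms with the following two properties.

**(G1)** At every balanced loop, all positive eigenvalues of $P$ are simple, and $\zeta_h\ne0$ whenever $h\lambda$ is an eigenvalue.

**(G2)** For all indices $j_1<\dots<j_r$ and positive integers $h_1>\dots>h_r$, the function
$$\Psi(q,\mu)=\sum_{i=1}^r\mu_i\,\frac{b_{j_i}(q)}{h_i}$$
is Morse. Its domain is the product of the open simplex $\{\mu_i>0,\ \sum\mu_i=1\}$ with the open set where the $b_{j_i}$ are positive and simple.

**Lemma 4.1.** *The set $\mathcal G$ is residual.*

*Proof.* The 1-jets of closed forms make up a vector bundle, and each such jet is the jet of a compactly supported exact form. So the jet and parametric transversality theorems apply in $\mathcal Z$.

We use the following perturbations. Take normal coordinates at $q$ in which $\partial_1,\partial_2$ span a given eigenplane. The exact form
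$$\sigma=d(f\,dx_2) \tag{4}$$
has $\sigma(\partial_1,\partial_2)=\partial_1f$, which is an arbitrary function. It vanishes on pairs of vectors in $\ker dx_2$. Therefore, for fixed $B_q$ and $\zeta$, equation (2) imposes $n$ independent linear conditions on $\nabla\beta$.

For (G1), consider the jets which admit a balanced loop of a given type. The type records three things:

- the multiplicities $k_1,\dots,k_s$ of the positive eigenvalues;
- the $r$ eigenvalues which lie in $\lambda\mathbb N$, together with their harmonics $h$;
- the non-empty subset $X$ of these $r$ eigenvalues for which $\zeta_h\ne0$.

There are countably many types. In an orthonormal frame each defines an $O(n)$-invariant semialgebraic set of jets.

An eigenvalue of multiplicity $k$ has codimension $k^2-1$, as in [9]. So the conditions on $B_q$ have codimension at least $\sum(k_i^2-1)+r-1$. Up to rotation of each component, $\zeta$ has $\sum_{i\in X}(2k_i-1)-1$ parameters. The set of jets therefore has codimension at least
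$$n+\sum_{i\in X}(k_i-1)^2+\sum_{i\notin X}(k_i^2-1)+(r-|X|).$$
This exceeds $n$ unless all $k_i=1$ and $|X|=r$. Hence a residual set of forms avoids all the other types.

For (G2), formulas (3) and (4) show that the values $b_{j_i}(q)$ and the differentials $db_{j_i}(q)$ can be varied independently. So $(\beta,q,\mu)\mapsto d\Psi$ is transverse to the zero section. Parametric transversality, applied to the countably many choices of indices, finishes the proof. ∎

Under these conditions a balanced loop lies on a non-degenerate resonant torus, which leaves closed orbits behind when perturbed; compare [4].

**Proposition 4.2.** *Let $\beta\in\mathcal G$ and let $(q,u,\tau)$ be a balanced loop. For all small $m$ there is a closed magnetic geodesic of speed $m$ and length $(\tau+o(1))m$. These geodesics converge to $q$ as $m\to0$.*

*Proof.* Apply Lemma 2.2 with a short interval $I$ about $\lambda=2\pi/\tau$ and a small neighborhood $U$ of $q$. By (G1), the non-zero bundles $E_h$ are lines $E_{h_1},\dots,E_{h_r}$, and all the numbers $\mu_i=|\zeta_{h_i}|^2$ are positive. Moreover, $\Psi_0$ is the pull-back of one of the functions $\Psi$ in (G2).

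By (1), (2) and (3), the point $(q,\mu)$ is critical for $\Psi$. By (G2), the torus in $\mathcal S$ above it is a non-degenerate critical manifold of $\Psi_0$. Eliminate the normal directions for $\Psi_m$ by the implicit function theorem. A maximum of the resulting function on the torus is a critical point of $\Psi_m$. ∎

## 5. The link

We now assume that $n\le5$, that $p$ is a strict local minimum of $b$, and that $b_1(p)=b_2(p)>0$. No genericity is assumed.

**Proposition 5.1.** *Under these assumptions the conclusion of Theorem 1.1 holds.*

*Proof.* Let $V$ be a small closed ball about $p$, with $b>b(p)$ on $V\setminus\{p\}$. Over $V$, the image $E$ of $B$ is a Hermitian bundle of rank two. For $N\ge3$ put
$$f_1=\frac{b_1}{N+1},\qquad f_2=\frac{b_2}{N},\qquad F=\max(f_1,f_2),\qquad \lambda=\min_VF .$$
Fix $N$ so large that $F>\lambda$ on $\partial V$. Then fix $\delta>0$ so small that:

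- $F\ge\lambda+4\delta$ near $\partial V$;
- $b_1>b_2$ on the compact set $Y=\{q\in V: f_1-f_2\ge-5\delta\}$;
- for $I=[\lambda-4\delta,\lambda+4\delta]$, the intervals $hI$ with $0\le h\le N+2$ are disjoint.

The second requirement can be met because $f_1<f_2$ wherever $b_1=b_2$. Below, the constants in $O(m)$ depend only on these choices.

*Step 1: the two reduced functions.* Apply Lemma 2.2 with a short interval about $b(p)$. As $V$ is small, we have $E_1=E$ and $E_h=0$ for $h>1$. We obtain a function
$$\psi(q,v)=\langle Pv,v\rangle+O(m)$$
on the projective bundle $\mathbb P(E)$. Its critical points give closed magnetic geodesics of length $O(m)$. Put
$$g_1(q)=\frac{\max_v\psi(q,v)}{N+1},\qquad g_2(q)=\frac{\min_v\psi(q,v)}N ,$$
so that $g_i=f_i+O(m)$. Near $Y$, the function $\psi(q,\cdot)$ has exactly two critical points, both non-degenerate. There the $g_i$ are smooth, the estimate $g_i=f_i+O(m)$ holds in every $C^r$, and a critical point of either $g_i$ gives a critical point of $\psi$.

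Next let $U$ be the set where $|f_i-\lambda|<2\delta$ for $i=1,2$. It is contained in $Y$. Apply Lemma 2.2 to $U$ and $I$. Now $E_{N+1}$ and $E_N$ are the eigenlines of $b_1$ and $b_2$, and the other $E_h$ vanish. With $\mu=|\zeta_N|^2$, write the reduced function as
$$\Psi_m=(1-\mu)g_1+\mu g_2+R .$$

We claim that $R$ vanishes for $\mu=0$ and $\mu=1$. The circle $\mu=0$ in a fiber is the fixed set of the subgroup $\mathbb Z_{N+1}$ of the circle, and it is a single orbit. Hence it is critical for $\Psi_m(q,\cdot)$. By equivariance, the corresponding loop is the $(N+1)$-fold iterate of the loop given by the maximum of $\psi(q,\cdot)$. Iteration multiplies the action by $N+1$, so $\Psi_m=g_1$ there. The case $\mu=1$ is the same.

We also claim that $R$ is of class $C^1$, with $C^1$ norm $O(m)$, as a function of $q$, of the phases of $\zeta_{N+1}$ and $\zeta_N$, and of $\mu\in[0,1]$. Near $\mu=0$, the function $R$ is smooth in $\zeta_N\in\mathbb C$, is $O(m)$ in every $C^r$, and is invariant under a rotation of order $N+1\ge3$. Its Taylor expansion is therefore $c(q)|\zeta_N|^2+O(m|\zeta_N|^3)$, with $c$ smooth and $O(m)$, and this expansion may be differentiated. Near $\mu=1$ we use the rotation of order $N$.

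*Step 2: one function containing both.* Let $M$ be the bundle of unitary frames $x=(q,v_1,v_2)$ of $E$ over $V$. Choose a smooth non-decreasing function $\kappa$ with $\kappa(s)=s$ for $s\ge-3\delta$, which is constant for $s\le-4\delta$. Define
$$e(x)=\psi(q,v_2)/N,\qquad D(q)=\kappa\big(g_1(q)-g_2(q)\big).$$
Both functions are smooth for small $m$, and $e\ge g_2$.

Suppose that $q\in U$ and that $v_2$ makes an angle less than $\pi/4$ with $E_N$. Let $\hat v_1,\hat v_2$ be the normalized projections of $v_1,v_2$ to $E_{N+1},E_N$, and put
$$\Pi(x,\mu)=\big(q,\ \sqrt{1-\mu}\,\hat v_1+\sqrt\mu\,\hat v_2\big).$$
Let $\chi$ be a cut-off function supported in this part of $M$. We take it equal to $1$ where the angle is at most $\pi/8$ and $|f_i-\lambda|\le\delta$ for $i=1,2$. Set $\widetilde R=\chi\cdot R\circ\Pi$. Extend $\widetilde R$ to $\mu\in[-1,2]$ by its first-order Taylor polynomials in $\mu$ at $0$ and $1$. It remains $O(m)$ in $C^1$.

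For a large parameter $\sigma$, define on $M\times[-1,2]$
$$L_\sigma=e+(1-\mu)D-\sigma\,\mathrm{dist}(\mu,[0,1])^2,\qquad G_\sigma=L_\sigma+\widetilde R .$$
The function $L_\sigma$ is concave in $\mu$, and
$$\max_{0\le\mu\le1}L_\sigma=e+\max(D,0)=F+(e-g_2)+O(m). \tag{5}$$

*Step 3: the minimax.* Let $c_\sigma$ be the infimum of $\max G_\sigma$ over all paths from $\{\mu=-1\}$ to $\{\mu=2\}$. For large $\sigma$ we have $G_\sigma<\lambda-1$ on these two ends, and $\partial_\mu L_\sigma$ has opposite signs on them.

Thus the ends link the ridge $\{\partial_\mu L_\sigma=0\}$: every such path meets it. On the ridge $L_\sigma$ is maximal in $\mu$, so (5) gives $c_\sigma\ge\lambda-O(m)$. Conversely, take the path on which $x$ is constant, with $F=\lambda$ and $e=g_2$. It gives $c_\sigma\le\lambda+O(m)+O(1/\sigma)$.

For $q$ near $\partial V$, (5) gives $\max_\mu L_\sigma\ge\lambda+3\delta$. Consider a point over such a $q$ where $G_\sigma\le\lambda+\delta$. Concavity on an interval of length $3$ gives $|\partial_\mu L_\sigma|\ge2\delta/3-O(m)$, and hence $|\partial_\mu G_\sigma|\ge\delta/2$.

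So near the level $c_\sigma$ we can use a pseudo-gradient which is a multiple of $\partial_\mu$ over a neighborhood of $\partial V$. Its flow does not leave $V$. The deformation lemma shows that $G_\sigma$ has an interior critical point at level $c_\sigma$, at a distance from $\partial V$ which is independent of $m$ and $\sigma$.

Fix $m$ and let $\sigma\to\infty$. The equation $\partial_\mu G_\sigma=0$ bounds $\sigma\,\mathrm{dist}(\mu,[0,1])$. A subsequence of the critical points therefore converges to a point $(x,\mu)$ with $\mu\in[0,1]$. There the function $G=e+(1-\mu)D+\widetilde R$ satisfies
$$G=\lambda+O(m),\qquad d_xG=0,\qquad 
\partial_\mu G\ \begin{cases}\le0&\text{if }\mu=0,\\ =0&\text{if }0<\mu<1,\\ \ge0&\text{if }\mu=1.\end{cases}$$
Since $\partial_\mu G=-D+O(m)$, the sign conditions give $(1-\mu)D=\max(D,0)+O(m)$. Both $F-\lambda$ and $e-g_2$ are non-negative, so (5) yields
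$$F(q)=\lambda+O(m),\qquad e-g_2=O(m). \tag{6}$$

*Step 4: the critical point is a closed orbit.* There are three cases.

If $\mu=1$, then $G(\cdot,1)=e$. So $(q,v_2)$ is a critical point of $\psi$.

If $\mu=0$, then $D\ge-O(m)$. Hence $q\in Y$, and near $x$ we have $G(\cdot,0)=g_1+(e-g_2)$. The line of $v_2$ is critical for $\psi(q,\cdot)$, and by (6) it is the minimum. There the non-negative function $e-g_2$ vanishes, and so does its differential. Hence $dg_1(q)=0$, which gives a critical point of $\psi$.

If $0<\mu<1$, then $D=O(m)$. By (6), both $f_i$ equal $\lambda+O(m)$, and $v_2$ is close to $E_N$. So near $(x,\mu)$ we have $\chi=1$ and
$$G=(e-g_2)+\Psi_m\circ\Pi .$$
The first term does not depend on $\mu$ or on the phases of $v_1$ and $v_2$. These three variables parametrize the fiber of $\mathcal S$ near $\Pi(x,\mu)$. So $\Pi(x,\mu)$ is critical for $\Psi_m(q,\cdot)$. It follows that the line of $v_2$ is critical for $\psi(q,\cdot)$, and as before $d(e-g_2)=0$. Since $\Pi$ is a submersion here, $\Pi(x,\mu)$ is a critical point of $\Psi_m$.

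In each case Lemma 2.2 gives a closed magnetic geodesic of speed $m$ in $V$, of length at most $(2\pi/\lambda+o(1))m$. ∎

## 6. Conical minima

Suppose that $b(p)>0$ has multiplicity two. Near $p$, the eigenspaces of $b_1$ and $b_2$ add up to a smooth Hermitian bundle $E$. Write $P|_E=\varphi+W$, with $\varphi$ a function and $W$ traceless Hermitian.

Traceless Hermitian endomorphisms of $E$ form a real bundle of rank three. We norm it so that $W$ has eigenvalues $\pm|W|$. Then $b=\varphi+|W|$. For a unit vector $v$ we have $\langle Wv,v\rangle=\langle W,\eta(v)\rangle$, where $\eta(v)=2vv^*-1$ has norm one.

We call $p$ a *conical minimum* if:

1. $\nabla W(p)$ is onto, so that $Z=\{W=0\}$ is a submanifold near $p$;
2. $\varphi|_Z$ has a non-degenerate minimum at $p$;
3. the vector $a$ defined by $d\varphi(p)=\langle\nabla W(p),a\rangle$ satisfies $|a|<1$.

The tensors $\varphi$ and $W$ depend smoothly on $B$. So a conical minimum persists, at a nearby point, under $C^2$-small perturbations of $\beta$.

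**Lemma 6.1.** *A conical minimum $p$ is a strict local minimum of $b$. Moreover, $(\nabla\beta)(v,Jv)\neq0$ for every unit vector $v\in E_p$.*

*Proof.* Use coordinates $(W,y)$, with $y$ a coordinate on $Z$. By condition 3 there is $c>0$ such that $b(W,y)\ge\varphi(0,y)+c|W|$ near $p$. The first claim now follows from condition 2.

By (3), $(\nabla\beta)(v,Jv)=\langle\nabla W,a+\eta(v)\rangle$ at $p$. This is non-zero, because $\nabla W$ is onto and $|a|<|\eta(v)|$. ∎

**Lemma 6.2.** *If $n\ge4$, then every point $p\in Q$ is a conical minimum of some exact form.*

*Proof.* Take normal coordinates at $p$. Let $f$ be a homogeneous cubic with $\partial_1f=|x|^2$, and let $\beta_1$ be as in Example 1.3. Near $p$ put
$$\beta=dx_{12}+dx_{34}+\beta_1+K\,d(f\,dx_2),$$
and extend this form to $Q$ by cutting off a primitive.

The Hermitian forms $v\mapsto\omega_i(v,Jv)$, for $i=1,2,3$, are a basis of the traceless Hermitian forms on $E_p=\mathbb C^2$. By (3), $\nabla W(p)$ is therefore onto and $d\varphi(p)=0$. The last term of $\beta$ vanishes to second order at $p$, and it adds $K|x|^2/2$ to the 2-jet of $\varphi$. For large $K$ the Hessian of $\varphi$ at $p$ is positive definite. ∎

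## 7. Proof of the main theorems

*Proof of Theorem 1.2.* (a) Apply Lemma 2.2 near $p$ with a short interval about $b(p)$. Then $E_1$ is the eigenbundle of $b$ and the other $E_h$ vanish. So $\Psi_m=b+O(m)$ is a function on the $\mathbb{CP}^{k-1}$-bundle $\mathbb P(E_1)$.

Here $b$ is smooth. Choose a regular value $c>b(p)$ so close to $b(p)$ that the component $V'$ of $\{b\le c\}$ containing $p$ is compact and lies in the interior of $V$. For small $m$, the gradient of $\Psi_m$ points outward over $\partial V'$. The $(k-1)$-st power of the Chern class of the tautological line bundle is non-zero on each fiber. By the Lusternik–Schnirelmann theorem, $\Psi_m$ has at least $k$ critical points over $V'$.

The corresponding loops are close to simple circles, hence prime. They are distinct up to time shift, because $(q,u)$ is determined by the loop. Their lengths are at most $(2\pi/b(p)+O(m))m$.

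(b) Suppose that the claim fails for some $C$. Then Lemma 2.1 gives a balanced loop at $p$. This contradicts (G1), since $b(p)$ is multiple.

(c) The forms which have a conical minimum make up an open subset of $\mathcal Z$. It is non-empty by Lemma 6.2. Let $p$ be such a minimum; it is a strict local minimum by Lemma 6.1.

Suppose that no $V$ and $\varepsilon$ as in the statement exist. Then Lemma 2.1 gives a balanced loop at $p$ with $\tau=2\pi/b(p)$. By (1), its only non-zero component is $\zeta_1\in E_p$. Equation (2) now contradicts Lemma 6.1. ∎

*Proof of Theorem 1.1.* We may assume that $V$ is a ball, so that all loops in it are contractible. Case 2 follows from Theorem 1.2(a). Case 3 follows from Propositions 3.1 and 4.2. In case 1 the multiplicity of $b(p)$ is one or two. If it is one, we are in case 2. If it is two, Proposition 5.1 applies. ∎

It remains to verify Example 1.3. The formula for $b$ holds because, in dimension four, the strength is the sum of the strengths of the self-dual and anti-self-dual parts. Theorem 1.1 applies since $n=4$.

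At the origin $P$ is the identity, so a balanced loop there would have a single non-zero component $v$. But
$$(\nabla\beta)(v,Jv)=\omega_1(v,Jv)\,dx_2+\omega_2(v,Jv)\,dx_3-2\,\omega_3(v,Jv)\,dx_4\neq0 .$$
So there is no balanced loop at the origin, and Lemma 2.1 gives the conclusion of Theorem 1.2(b).
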